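\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{uha}{Uniform Hypoellipticity Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ch}{\bar{\mathcal H}}
\newcommand{\cm}[1]{\|#1\|_{\ch}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ce}{\mathcal E}
\newcommand{\fs}{\mathfrak s}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\NN}{\mathrm N}

\title[Global Gaussian estimates for SDEs driven by fBm]{Global Gaussian Estimates for Hypoelliptic Differential Equations driven by Fractional Brownian Motion}
\author{Claude}
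\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two-sided Gaussian estimates for the density $p(t,x,y)$ of a uniformly hypoelliptic differential equation driven by a fractional Brownian motion with Hurst parameter $H>1/4$. The estimates are expressed in the control distance, with the exact volume factor and the asymptotically optimal constant in the exponent. They hold for all $t\le1$ and all $x,y$ if $H\le 1/2$ or if the equation is elliptic, and at bounded distance in every case. For each $H>1/2$ we construct a hypoelliptic equation for which the global lower bound is false, whatever the constant in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Section \ref{s:back} describes the problem and the earlier work on it. Our results are stated in Section \ref{s:res}, and the ideas of their proofs are outlined in Section \ref{s:strat}.

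\subsection{Background and motivation}\label{s:back}
Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(1/4,1)$, and consider the rough differential equation
\begin{equation}\label{sde}
dX_t=\sum_{i=1}^d V_i(X_t)\,dB^i_t,\qquad X_0=x\in\R^N .
\end{equation}
Under H\"ormander's condition $X_t$ has a smooth density $p(t,x,\cdot)$ \cite{BH,CF,CHLT}. For Brownian motion, Kusuoka and Stroock \cite{KS} bounded it above and below, for all $t\le1$ and all $x,y$, by expressions of the form $C|B(x,\sqrt t)|^{-1}\exp(-c\varrho(x,y)^2/t)$, where $\varrho$ is the sub-Riemannian distance. In Riemannian and Lie group settings, $c$ can be taken arbitrarily close to the constant in Varadhan's formula \cite{LY,Var}.

When $H\ne1/2$ the role of $\varrho$ is played by a control distance $d_H$ built on the Cameron--Martin space, and much less is known. The closest work to ours is that of Geng, Ouyang and Tindel \cite{GOT}. They proved that $p(t,x,y)\ge c/|B_H(x,t^H)|$ when $d_H(x,y)\le t^H$ and $t$ is small, and left open the problem of Gaussian lower bounds outside this region. Geng and Wang \cite{GW} obtained a matching upper bound in the same region for the joint density at two times. Away from the diagonal one has Varadhan's formula for fixed $x,y$ \cite{BOZ15}, upper bounds in the Euclidean distance \cite{BNOT,GOT}, and a Gaussian upper bound for the signature of $B$ \cite{BFO}.

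A Gaussian lower bound in the Euclidean distance was stated in \cite{BKT} for elliptic equations with $H>1/2$. However, Boedihardjo, Geng and Wang \cite{BGW} recently found elliptic equations whose tails are too light for it. They determined the extreme tail exponents of elliptic equations (see also \cite{BG}), and proposed as a heuristic that tails are governed by the large scale behavior of $d_H$.

In this paper we determine for which $H$ the global two-sided estimate in terms of $d_H$ is true, and we prove it there with the sharp constant.

\subsection{Statement of main results}\label{s:res}
For a word $\beta=(i_1,\dots,i_k)$ in the letters $1,\dots,d$, write $|\beta|=k$ and $V_{[\beta]}=[V_{i_1},[\dots,[V_{i_{k-1}},V_{i_k}]]]$. We work throughout under the hypothesis of \cite{GOT}.

\begin{uha}
The fields $V_i$ are $C_b^\infty$, and for some $l_0\ge1$
\[
\inf_{x\in\R^N}\ \inf_{|v|=1}\ \sum_{1\le|\beta|\le l_0}\langle V_{[\beta]}(x),v\rangle^2>0 .
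\]
\end{uha}

The case $l_0=1$ is called elliptic.

\begin{defn}
Let $\ch$ be the Cameron--Martin space of $B$ on $[0,1]$, and let $\Phi(x;h)$ be the solution at time $1$ of \eqref{sde} with $B$ replaced by $h$. We set
\[
d_H(x,y)=\inf\{\cm h:\ \Phi(x;h)=y\},\qquad B_H(x,r)=\{y:\ d_H(x,y)<r\},\qquad \varrho=d_{1/2}.
\]
\end{defn}

Our first result is an estimate valid for all values of the parameters.

\begin{thm}\label{main}
Let $H\in(1/4,1)$. Put $\chi=0$ if $H\le1/2$ or $l_0=1$, and $\chi=2H-1$ otherwise. There are $\theta=\theta(H,l_0)>0$ and $C=C(H,V)$ such that for all $t\in(0,1]$ and $x,y\in\R^N$, with $D=d_H(x,y)/t^H$,
\begin{equation}\label{eq:main}
\Big|\log\big(|B_H(x,t^H)|\,p(t,x,y)\big)+\frac{D^2}2\Big|\le C(1+D)^{2-\theta}\big(1+d_H(x,y)\big)^{\chi}.
\end{equation}
\end{thm}

In particular, if $H\le1/2$ or the equation is elliptic, then for every $\epsilon\in(0,1)$
\begin{equation}\label{eq:gauss}
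\frac{C_\epsilon^{-1}}{|B_H(x,t^H)|}\,e^{-(1+\epsilon)\frac{d_H(x,y)^2}{2t^{2H}}}\le p(t,x,y)\le
\frac{C_\epsilon}{|B_H(x,t^H)|}\,e^{-(1-\epsilon)\frac{d_H(x,y)^2}{2t^{2H}}}
\end{equation}
for all $t\le1$ and all $x,y$. In the remaining case \eqref{eq:gauss} holds whenever $d_H(x,y)\le M$, for any $M$, with a constant depending on $M$. The local lower bound of \cite{GOT} is contained in the case $D\le1$, and Varadhan's formula follows by letting $t\to0$.

Our second result shows that a restriction is necessary for every $H>1/2$.

\begin{thm}\label{counter}
For every $H\in(1/2,1)$ there are uniformly hypoelliptic vector fields, and points $y_k$ with $d_H(0,y_k)\to\infty$, such that
\[
\frac{\log p(1,0,y_k)}{d_H(0,y_k)^2}\longrightarrow-\infty .
\]
\end{thm}

Thus \emph{the global two-sided Gaussian estimate holds for all uniformly hypoelliptic equations if and only if $H\le1/2$}. This failure differs from the one found in \cite{BGW}. The examples there are elliptic and have $d_H$ much larger than the Euclidean distance, and driftless elliptic equations always satisfy \eqref{eq:gauss}.

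In terms of the sub-Riemannian distance there is a global estimate for every $H$.

\begin{thm}\label{subriem}
Let $H\in(1/4,1)$. For all $t\in(0,1]$ and $x,y\in\R^N$, with $\varrho=\varrho(x,y)$,
\[
\frac{c}{|B_H(x,t^H)|}\exp\Big(-C\,\frac{\varrho^2\vee\varrho^{2H+1}}{t^{2H}}\Big)\le p(t,x,y)\le
\frac{C}{|B_H(x,t^H)|}\exp\Big(-c\,\frac{\varrho^2\wedge\varrho^{2H+1}}{t^{2H}}\Big).
\]
\end{thm}

The exponents are those of the optimal elliptic tail estimates of \cite{BGW}. We also obtain an exact form of the heuristic proposed there.

\begin{cor}\label{tails}
Suppose that $H\le 1/2$ or $l_0=1$, and let $D_R=\inf\{d_H(x,y):|y-x|>R\}$. Then $\log\PP(|X_1-x|>R)\sim-D_R^2/2$ as $R\to\infty$.
\end{cor}

\begin{rem}
One cannot take $\epsilon=0$ on either side of \eqref{eq:gauss}, even at the price of polynomial factors. Let $H=1/2$, $V_1=(\cos x_1,\sin x_1)$ and $V_2=(-\sin x_1,\cos x_1)$. Then $\varrho$ is Euclidean and $X$ is a planar Brownian motion with drift $(0,\frac12)$, so $\log p(1,0,y)=-|y|^2/2+y_2/2+O(1)$.
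\end{rem}

\subsection{Strategy and outlook}\label{s:strat}
Theorem \ref{main} rests on a deterministic statement, Proposition \ref{correct}. If a control $h$ of norm $s$ is perturbed by a typical sample of the noise, then the endpoint can be restored by a Cameron--Martin path of norm much smaller than $s$. Conversely, the effect of the noise can be imitated by such a path. The correction is made in short windows, placed where $h$ moves least. Averaging the Cameron--Martin formula over the corrections gives the lower bound, and Borell's inequality gives the upper bound. Malliavin calculus enters only through the known continuity of the density.

Several ingredients come from earlier work. Approximation by truncated signatures is the method of \cite{KS,GOT}. The maximal minor $\Lambda$ is that of Nagel, Stein and Wainger \cite{NSW}, and the transport formula \eqref{transport} appears in \cite{KS,BOZ16}. Combining Borell's inequality with greedy partitions is due to Cass, Litterer and Lyons \cite{CLL}. Slicing a Gaussian measure along finitely many directions is the stratification method \cite{DLS}, and counting preimages by B\'ezout's theorem is familiar from harmonic analysis \cite{Chr}.

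Theorem \ref{counter} exploits a sign constraint of the kind used by Ben Arous and L\'eandre \cite{BL}. An integral $\int u^2\,da$ can only be cancelled by running $a$ backwards, which is expensive when $H>1/2$. We iterate this constraint over several scales.

We do not determine the best exponent $\theta$. For $H>1/2$ and $l_0>1$ we do not know whether the upper bound in \eqref{eq:gauss} persists at large distances. As in \cite{GOT}, the equation has no drift.

\medskip\noindent\textbf{Organization.} Section \ref{s:pre} collects preliminary estimates, and Section \ref{s:cor} proves the correction result. Theorems \ref{main} and \ref{subriem} and Corollary \ref{tails} are proved in Section \ref{s:den}, and Theorem \ref{counter} in Section \ref{s:cex}.

\medskip\noindent\textbf{Notation.} Positive constants $c,C$ depend on $H$ and the vector fields, and may change from line to line. We write $|\cdot|$ for Euclidean norms and for Lebesgue measure, and $I^\pm$ for the endpoints of an interval $I$. We put
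\[
\kappa=\min\{1/2,\,1-H\},\qquad q=1/(H+\kappa)\in[1,4/3).
\]
We fix $\alpha\in(1/4,H)$ with $H-\alpha\le1/100$, and with $\alpha>1/2$ if $H>1/2$. Then $\alpha+1/q>1$.

\section{Preliminary results}\label{s:pre}

\subsection{The Cameron--Martin space}
Define the energy of $h$ on an interval $I$ by
\[
\nu_h(I)=\iint_{I^2}\frac{|h_t-h_u|^2}{|t-u|^{2H+2}}\,dt\,du,\qquad \int_I|\dot h_t|^2dt,\qquad \iint_{I^2}\frac{|\dot h_t-\dot h_u|^2}{|t-u|^{2H}}\,dt\,du
\]
for $H<1/2$, $H=1/2$ and $H>1/2$ respectively. It is superadditive in $I$. By the spectral representation of $B$ (see \cite{PT}), $\ch$ consists of the restrictions to $[0,1]$ of functions in $\dot H^{H+1/2}(\R)$ vanishing at $0$, with the quotient norm. Hence
\begin{equation}\label{energy}
\nu_h([0,1])\le C\cm h^2,\qquad \cm k^2\le C\nu_k(\R),
\end{equation}
for $h\in\ch$ and for smooth $k$ with $k_0=0$ and $\dot k$ supported in $[0,1]$.

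When $H>1/2$, let $v_I$ be the mean of $\dot h$ on $I$. The Sobolev inequality, which is scale invariant, and H\"older's inequality give
\begin{equation}\label{sob}
\|\dot h-v_I\|_{L^{1/\kappa}(I)}\le C\nu_h(I)^{1/2},\qquad \int_J|\dot h-v_I|\le C|J|^H\nu_h(I)^{1/2}\quad(J\subset I).
\end{equation}

Let $[h]_I$ be the $q$-variation of $h$ on $I$, and $[h]=[h]_{[0,1]}$. Set
\[
|h|_*=\sup\Big(\sum_I\big(|I|^{-H}[h]_I\big)^{1/\kappa}\Big)^\kappa ,
\]
the supremum being over finite families of non-overlapping subintervals of $[0,1]$. The next lemma is a form of the variation embedding of \cite{FV06}.

\begin{lem}\label{embed}
We have $|h|_*\le C\cm h$. If $H\ge1/2$, then $|h|_*\le\|\dot h\|_{L^{1/\kappa}}\le C\cm h$.
\end{lem}

\begin{proof}
If $H\ge1/2$, then $[h]_I\le|I|^H\|\dot h\|_{L^{1/\kappa}(I)}$, and we apply \eqref{energy} and \eqref{sob}. If $H<1/2$, Morrey's inequality gives $|h_t-h_u|\le C|t-u|^H\nu_h([u,t])^{1/2}$. Since $Hq+q/2=1$, H\"older's inequality yields $[h]_I\le C|I|^H\nu_h(I)^{1/2}$. Now square and sum over $I$.
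\end{proof}

We next estimate a sum of controls acting on disjoint windows.

\begin{lem}\label{sum}
Let $J_1,\dots,J_n$ be non-overlapping subintervals of $[0,1]$, in increasing order. Let $k$ be smooth, with $k_0=0$ and $\dot k=0$ outside their interiors. Suppose that $|J_i||\dot k|+|J_i|^2|\ddot k|\le a_i$ on $J_i$.
\begin{enumerate}
\item[(i)] If $H\ge1/2$ or $n=1$, then $\cm k^2\le C\sum_i a_i^2|J_i|^{-2H}$.
\item[(ii)] If $H<1/2$ and $|k(J_j^+)-k(J_i^-)|\le K(J_j^+-J_i^-)^\alpha$ for all $i\le j$, then
\[
\cm k^2\le C\sum_i a_i^2|J_i|^{-2H}+CK^2\sum_i|J_i|^{2\alpha-2H}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The case $H=1/2$ is clear. Otherwise take $(f,\varsigma)=(k,H+\frac12)$ if $H<1/2$, and $(f,\varsigma)=(\dot k,H-\frac12)$ if $H>1/2$. By \eqref{energy} we must bound $\iint|f_t-f_u|^2|t-u|^{-1-2\varsigma}$ over $\R^2$.

For $u<t$, write $f_t-f_u$ as the sum $f^*(u,t)$ of the increments over the $J_i\subset[u,t]$, plus at most two terms. Each of these is at most $\ell_i\min(|J_i|,t-u)$, where $J_i$ contains $u$ or $t$ and $\ell_i$ is the Lipschitz constant of $f$ on $J_i$. They contribute at most $C\sum\ell_i^2|J_i|^{3-2\varsigma}\le C\sum a_i^2|J_i|^{-2H}$.

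If $H>1/2$, then $f^*=0$. If $H<1/2$, the contribution of $f^*$ is at most
\[
CK^2\sum_i\int_{u\le J_i^-}\int_{t\ge J_i^+}(t-u)^{2\alpha-2H-2}\,dt\,du\le CK^2\sum_i|J_i|^{2\alpha-2H}.
\]
For $n=1$ we may take $K=a_1|J_1|^{-\alpha}$.
\end{proof}

\subsection{Rough paths}
By a rough path we mean a geometric $1/\alpha$-rough path. We write $\|w\|_I$ for its homogeneous $1/\alpha$-variation on $I$, $rw$ for its dilation, and $w+h$ for its translation by a path of finite $q$-variation. Its signature of order $L$ is $S_L(w)_I$, an element of the free nilpotent group $G^{(L)}$, and $\Phi_I(\cdot\,;w)$ is the flow it drives over $I$. The subscript is omitted when $I=[0,1]$. We use the following standard facts \cite[Chapters 9--11 and 15]{FV10}.

\begin{enumerate}
\item[(R1)] Translation is continuous, and $\|w+h\|_I\le C(\|w\|_I+[h]_I)$. If $[h]_I\le1$ and $\|w\|_I\le\eta\le1$, then $|S_L(w+h)_I-S_L(h)_I|\le C\eta$.
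\item[(R2)] On bounded sets of rough paths, the flow and its inverse have uniformly bounded derivatives of all orders. They depend continuously on $w$, uniformly in the starting point. The solution path has $1/\alpha$-variation at most $C\|w\|_I$.
\item[(R3)] If $\|w\|_I,\|w'\|_I\le r\le1$ and $S_L(w)_I=S_L(w')_I$, then $|\Phi_I(x;w)-\Phi_I(x;w')|\le Cr^{L+1}$.
\item[(R4)] Almost surely $B$ has an $\alpha$-H\"older rough lift, and for all $h\in\ch$ the lift of $B+h$ is its translation by $h$. For smooth $\gamma$ and $\eta>0$, we have $\PP(\|B-\gamma\|<\eta)>0$.
\end{enumerate}

Fix $K$ such that, with probability at least $3/4$, the path $\omega=B$ satisfies
\begin{equation}\label{holder}
\|\omega\|_I\le K|I|^\alpha\quad\text{for all }I\subset[0,1].
\end{equation}
As in \cite{CLL}, superadditivity of $[h]_I^q$ gives the following.
\begin{enumerate}
\item[(R5)] If $\omega$ satisfies \eqref{holder} and $0\le\ep\le1$, then any interval $I$ can be cut into at most $C_\eta(1+[h]_I)^q$ intervals on which $\ep\omega+h$ has norm at most $\eta$.
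\end{enumerate}

\subsection{Gaussian tools}
For $k\in\ch$, let $\langle k,B\rangle$ be the associated centered Gaussian variable of variance $\cm k^2$. The Cameron--Martin formula reads
\begin{equation}\label{CM}
\E f(B)=\E\big[f(B+k)\,e^{-\langle k,B\rangle-\cm k^2/2}\big].
\end{equation}
For a compact set $A$ of continuous paths, put $\fs_A(w)=\inf\{\cm h:w-h\in A\}$. The infimum is attained when it is finite. Borell's inequality \cite{Led} states that
\begin{equation}\label{borell}
\PP(B\in A)\ge\tfrac12\quad\Longrightarrow\quad\PP(\fs_A(B)\ge s)\le e^{-s^2/2}\qquad(s\ge0).
\end{equation}

For an interval $J$ let $w^J_u=|J|^{-H}(w_{J^-+u|J|}-w_{J^-})$, $u\in[0,1]$. Then $B^J$ has the law of $B$.

\begin{lem}\label{good}
Let $\gamma$ be smooth and $\eta>0$. There is $c=c(\gamma,\eta)>0$ with the following property. If an interval is cut into $n$ equal parts $J$, then with probability at least $1-\exp(-cn^{2\kappa})$, at least $cn$ of them satisfy $\|B^J-\gamma\|\le\eta$.
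\end{lem}

\begin{proof}
For small $\eta'>0$ let
\[
f(w)=\big(\eta'-\inf\{[k]:k\in\ch,\ \|w+k-\gamma\|<\eta'\}\big)^+ .
\]
Then $0\le f\le\eta'$, and $\E f(B)>0$ by (R4). By (R1), $f(w)>0$ implies $\|w-\gamma\|\le\eta$. Moreover $|f(w+h)-f(w)|\le[h]$ for $h\in\ch$. A shift of $B$ by $h$ therefore changes $n^{-1}\sum_Jf(B^J)$ by at most
\[
n^{-1}\sum_J|J|^{-H}[h]_J\le n^{-\kappa}|h|_*\le Cn^{-\kappa}\cm h .
\]
By Gaussian concentration \cite{Led}, this average exceeds $\frac12\E f(B)$ with the stated probability.
\end{proof}

\section{Correction of controls}\label{s:cor}

We refer to the case $l_0=1$, $H>1/2$ as case (E), and there we take $L=1$. In all other cases we take
\[
L=l_0+\lceil l_0/\kappa\rceil+20 .
\]
Let $m$ be the number of nonempty words of length at most $L$. These words index the coordinates of $\R^m$. We write $Q(\sigma)=[-\sigma,\sigma]^m$.

\subsection{A model family of controls}
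The iterated integral of a path $\gamma$ along a word $\beta$ is denoted by $\gamma^\beta_{0,t}$, with $\gamma^\emptyset=1$.

\begin{lem}\label{model}
There are smooth paths $\gamma$ and $\phi_\beta$, $1\le|\beta|\le L$, starting at $0$ and constant near $0$ and $1$, with the following properties. The path $\gamma$ is a concatenation of paths each followed by its reversal, and $\gamma=0$ if $L=1$. Moreover
\begin{equation}\label{dual}
\int_0^1\gamma^{\beta'}_{0,t}\,d\phi^i_\beta(t)=\mathbf 1_{\{\beta=(\beta',i)\}}\qquad(0\le|\beta'|<L,\ 1\le i\le d).
\end{equation}
\end{lem}

\begin{proof}
The mixed derivative of $\exp(t_1\be_{i_1})\otimes\cdots\otimes\exp(t_k\be_{i_k})$ at $t=0$ is $\be_{i_1}\otimes\cdots\otimes\be_{i_k}$. So the signatures of finitely many piecewise linear paths span the tensor algebra of order $L-1$. Let $\gamma$ run through each of these paths and back, with a smooth parametrization. The continuous functions $t\mapsto\gamma_{0,t}^{\beta'}$, $|\beta'|<L$, are then linearly independent. Hence they have a dual family in $C_c^\infty(0,1)$, from which we take the $\dot\phi^i_\beta$.
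\end{proof}

For $\xi\in\R^m$ put $\gamma_\xi=\gamma+\sum_\beta\xi_\beta\phi_\beta$, extended by constants outside $[0,1]$. Note that $S_L(\gamma)=1$ and $\Phi(x;r\gamma)=x$.

\begin{lem}\label{sig}
For every $\sigma>0$ there is $\eta>0$ such that, if $\|w\|\le\eta$, $g\in G^{(L)}$ and $|g-1|\le\eta$, then $S_L(w+\gamma_\xi)=g$ for some $\xi\in Q(\sigma)$.
\end{lem}

\begin{proof}
The map $\xi\mapsto S_L(w+\gamma_\xi)$ is polynomial, with coefficients continuous in $w$. At $w=0$, $\xi=0$ its derivative in $\xi_\beta$ is
\[
\sum_i\int_0^1\mathrm{Ad}_{S_L(\gamma)_{[0,t]}}\be_i\,d\phi_\beta^i(t)=\sum_{\beta',i}\be_{[(\beta',i)]}\int_0^1\gamma_{0,t}^{\beta'}\,d\phi^i_\beta(t)=\be_{[\beta]} .
\]
These brackets span the Lie algebra of $G^{(L)}$, so the implicit function theorem applies.
\end{proof}

\subsection{The endpoint map on one window}
Let $Y_r(x)$ be the $N\times m$ matrix with columns $r^{|\beta|}V_{[\beta]}(x)$, and let $\Lambda(x,r)$ be the largest absolute value of its $N\times N$ minors. Then
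\begin{equation}\label{doubling}
c\le\Lambda(x,1)\le C,\qquad \Lambda(x,r)\le\Lambda(x,r')\le(r'/r)^{NL}\Lambda(x,r)\quad(r\le r').
\end{equation}
For $r\le1$ the matrix $Y_r(x)$ has a right inverse of norm at most $Cr^{-l_0}$.

Every $C_b^\infty$ field is a combination of the $V_{[\beta]}$, $|\beta|\le l_0$, with $C_b^\infty$ coefficients. Hence, column by column,
\[
[rV_i,Y_r]=Y_r\,(E_i+rZ_i^r).
\]
Here $E_i\be_\beta=\be_{(i,\beta)}$ if $|\beta|<L$, $E_i\be_\beta=0$ if $|\beta|=L$, and the matrices $Z_i^r$ are bounded in $C_b^\infty$ for $r\le1$. Let $\Phi_t=\Phi_{[0,t]}(\cdot\,;rw)$ and $x_t=\Phi_t(x)$. It follows that
\begin{equation}\label{transport}
D\Phi_t(x)^{-1}Y_r(x_t)=Y_r(x)\Theta_t,\qquad d\Theta_t=\sum_i\Theta_t\big(E_i+rZ_i^r(x_t)\big)\,dw_t^i,\quad\Theta_0=\mathrm{Id},
\end{equation}
since both sides of the first identity solve the same linear equation.

If $\|w\|\le1$, then $\Theta_t^{\pm1}$ and $D\Phi_t^{\pm1}$ are bounded. So $\Lambda(x_t,r)$ is comparable to $\Lambda(x,r)$ by the Cauchy--Binet formula. Using this with $r=\ep s$ when $\ep s\le1$, and using \eqref{doubling}, we get
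\begin{equation}\label{compare}
s^{-C}\le\frac{\Lambda(\Phi_I(x;w),\ep)}{\Lambda(x,\ep)}\le s^C\qquad\text{if }\ \|w\|_I\le\ep s,\quad \ep\le1,\quad s\ge2 .
\end{equation}

\begin{lem}\label{window}
There are $\eta_0,r_0\in(0,1/2)$ with the following property. Let $x\in\R^N$, $r\le r_0$, $\|w\|\le\eta_0$, and $F(\xi)=\Phi(x;r(w+\gamma_\xi))$.
\begin{enumerate}
\item[(i)] For every Borel set $S$, we have $|\{\xi\in Q(\eta_0):F(\xi)\in S\}|\le C|S|/\Lambda(x,r)$.
\item[(ii)] Let $\xi_*\in Q(\eta_0)$ and $\sigma\le\eta_0$, and let $U$ be the Euclidean ball of center $F(\xi_*)$ and radius $c\sigma r^{l_0}$. Then $U\subset F(\xi_*+Q(\sigma))$, and for every Borel set $S\subset U$,
\[
|\{\xi\in\xi_*+Q(\sigma):F(\xi)\in S\}|\ge c\sigma^m|S|/\Lambda(x,r).
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: The differential.} Apply \eqref{transport} to the driver $w+\gamma_\xi$. Variation of constants gives
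\[
DF(\xi)=D\Phi_1(x)\,Y_r(x)\,M,\qquad M\be_\beta=\sum_i\int_0^1\Theta_t\be_i\,d\phi_\beta^i(t).
\]
For $r=0$, $w=0$ and $\xi=0$ we have $\Theta_t\be_i=\sum_{|\beta'|<L}\gamma_{0,t}^{\beta'}\be_{(\beta',i)}$, so $M=\mathrm{Id}$ by \eqref{dual}. By continuity, $M$ and $D\Phi_1$ are as close to the identity as we wish for $\xi\in Q(2\eta_0)$, uniformly in $x$, once $\eta_0$ and $r_0$ are small.

Let $Y'$ be an $N\times N$ submatrix of $Y_r(x)$ realizing $\Lambda(x,r)$, and split $\xi=(\xi',\xi'')$ accordingly. By Cramer's rule $Y_r(x)=Y'(\mathrm{Id}\ \ P)$, where $P$ has entries in $[-1,1]$. In particular $|Y'^{-1}|\le Cr^{-l_0}$. Therefore, on $Q(2\eta_0)$,
\begin{equation}\label{jac}
c\le\frac{|\det\partial_{\xi'}F|}{\Lambda(x,r)}\le C,\qquad|(\partial_{\xi'}F)^{-1}|\le Cr^{-l_0},\qquad|(\partial_{\xi'}F)^{-1}\partial_{\xi''}F|\le C .
\end{equation}
Also $|\partial_\xi^jF|\le C_jr^j$ for $j\ge1$. This follows from (R2), because $r\xi$ is a parameter in the vector fields of an equation driven by $(r(w+\gamma),\phi)$.

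\emph{Step 2: Proof of (ii).} Let $z\in U$ and $|\xi''-\xi_*''|\le c\sigma$. Move the second variable linearly from $\xi_*''$ to $\xi''$ in unit time. Starting from $\xi_*'$, let the first variable solve the ordinary differential equation that makes $F$ move linearly from $F(\xi_*)$ to $z$. By \eqref{jac} its speed is at most $\sigma$ if $c$ is small. So $z=F(\xi',\xi'')$ for some $\xi'$ with $|\xi'-\xi'_*|\le\sigma$. For each such $\xi''$, the determinant bound shows that the set of these $\xi'$ with $F(\xi',\xi'')\in S$ has measure at least $c|S|/\Lambda(x,r)$. Now integrate over $\xi''$.

\emph{Step 3: Proof of (i).} Fix $\xi''$ and regard $F$ as a function of $\xi'$. By the area formula and \eqref{jac}, it suffices to bound the number of solutions $\xi'_0\in[-\eta_0,\eta_0]^N$ of $F=z$.

Let $T$ be the Taylor polynomial of $F$ at $0$ of degree $2l_0$, so that $\|F-T\|_{C^1}\le Cr^{2l_0+1}$. On the ball of radius $r^{l_0}$ about a solution $\xi_0'$, both $DF(\xi_0')^{-1}DF$ and $DF(\xi_0')^{-1}DT$ are within $Cr^2$ of the identity. So for small $r_0$, distinct solutions are at least $r^{l_0}$ apart.

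Since $|DF(\xi_0')^{-1}(T(\xi_0')-z)|\le Cr^{l_0+1}$, the contraction principle gives a nondegenerate solution of $T=z$ within $r^{l_0}/3$ of each $\xi'_0$. By B\'ezout's theorem there are at most $(2l_0)^N$ of these.
\end{proof}

Taking $w=0$ and $\xi_*=0$ in (ii), and concatenating, we see that $d_H$ is finite. Decreasing $r_0$ if necessary, we also have:
\begin{equation}\label{replace}
\text{if $r\le r_0$ and $\|w\|\le cr$, then $\Phi(x;w)=\Phi(x;r\gamma_\xi)$ for some $\xi\in Q(1)$.}
\end{equation}
Indeed, Lemma \ref{sig} gives $\xi_*\in Q(\eta_0)$ with $S_L(r\gamma_{\xi_*})=S_L(w)$. By (R3) the two endpoints differ by at most $Cr^{L+1}\le c\eta_0r^{l_0}$, and Lemma \ref{window}(ii) applies.

\subsection{The correction result}
Set $\theta=\kappa/(16L)\le1/32$.

\begin{prop}\label{correct}
There are $s_0$ and $C$ such that the following holds. Let $\ep\in(0,1]$, $s\ge s_0$, and $h\in\ch$ with $|h|_*\le s$. Put
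\[
\ce=Cs^{1-\theta}(1+\ep s)^{\chi/2},\qquad\delta=(\ep/s)^{L+1}.
\]
Then there are an integer $n\le Cs^{3/2}$ and an affine map $\xi\mapsto k_\xi$ from $\R^{mn}$ to $\ch$, depending only on $\ep,s,h$, with the following property.

Let $x\in\R^N$, and let $\omega,\omega'$ satisfy \eqref{holder}. Let $U$ be the Euclidean ball of radius $\delta$ about $\Phi(x;\ep(\omega'+h))$, and set
\[
\Xi=\{\xi\in[-1,1]^{mn}:\cm{k_\xi}\le\ce\},\qquad G(\xi)=\Phi(x;\ep(\omega+h+k_\xi)).
\]
Then $U\subset G(\Xi)$, and for every Borel set $S\subset U$,
\begin{equation}\label{chain}
|\{\xi\in\Xi:G(\xi)\in S\}|\ge s^{-Cn}|S|/\Lambda(x,\ep).
\end{equation}
\end{prop}

\begin{proof}
Case (E) is treated in Step 5. Throughout, $s$ is large.

\medskip\emph{Step 1: Intervals and windows.} Define
\[
\lambda=\lceil s^{q/(8L)}\rceil^{-1},\qquad\mu=\lambda^{1/q},\qquad
\bar r=\begin{cases}s^{-1/10},&H<1/2,\\ \mu^\kappa,&H\ge1/2,\end{cases}\qquad\sigma=\bar r^{20}.
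\]
Then $\mu^L\ge cs^{-1/8}$ and $s^{-1/10}\le\bar r\le\mu^\kappa$. By the choice of $L$,
\begin{equation}\label{taylor}
r^{L+1}\le\bar r\,\sigma(\mu r)^{l_0}\qquad(r\le\bar r).
\end{equation}

The function $b(I)=[h]_I+s|I|^{1/q}$ is continuous, increasing, and subadditive on adjacent intervals. For any partition of $[0,1]$,
\begin{equation}\label{bsum}
\sum_I b(I)^q\le(2s)^q,\qquad\sum_I\big(|I|^{-H}b(I)\big)^{1/\kappa}\le(2s)^{1/\kappa}.
\end{equation}
If $\ep b([0,1])\le\bar r$, take $n=1$ and $I_1=[0,1]$. Otherwise cut off successive intervals with $\ep b(I)=\bar r/2$, and merge the remainder with the last of them. We obtain a partition $I_1,\dots,I_n$. With $b_i=b(I_i)$ and $r_i=\ep b_i$, we have $r_i\le\bar r$, and $r_i\ge\bar r/2$ if $n>1$. By \eqref{bsum},
\begin{equation}\label{count}
n\le(1+4\ep s/\bar r)^q\le Cs^{1.47},\qquad|I_i|^H\ge\bar r/(4s).
\end{equation}

The noise is small on each interval:
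\begin{equation}\label{noise}
|I_i|^\alpha/b_i\le2s^{-\alpha}/\bar r\le2s^{-3/20}.
\end{equation}
Indeed, if $|I_i|\ge1/s$ we use $b_i\ge s|I_i|$. If $|I_i|<1/s$, then $n>1$ and $b_i\ge\bar r/2$.

Cut $I_i$ into $1/\lambda$ equal parts. By superadditivity one of them, the window $J_i$, satisfies $[h]_{J_i}\le\mu b_i$. For a large constant $A$, put $a_i=A\mu b_i$ and
\[
k_\xi(t)=\sum_{i=1}^na_i\,\gamma_{\xi^i}\Big(\frac{t-J_i^-}{|J_i|}\Big),\qquad\xi=(\xi^1,\dots,\xi^n).
\]

\medskip\emph{Step 2: Matching the signatures.} We claim that there is $\xi_*\in Q(\eta_0)^n$ with
\begin{equation}\label{match}
S_L(\omega+h+k_{\xi_*})_{I_i}=S_L(\omega'+h)_{I_i}\qquad(1\le i\le n).
\end{equation}
Let $I'$ and $I''$ be the parts of $I_i$ before and after $J_i$. By Chen's relation, we need the signature of $(\omega+h+k_\xi)/b_i$ on $J_i$ to equal
\[
g=S_L\Big(\frac{\omega+h}{b_i}\Big)_{I'}^{-1}\otimes S_L\Big(\frac{\omega'+h}{b_i}\Big)_{I_i}\otimes S_L\Big(\frac{\omega+h}{b_i}\Big)_{I''}^{-1}.
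\]
By (R1) and \eqref{noise}, $|g-S_L(h/b_i)_{J_i}|\le Cs^{-3/20}$. Since $[h/a_i]_{J_i}\le1/A$, the dilation of $g$ by $(A\mu)^{-1}$ is within
\[
C/A+Cs^{-3/20}\mu^{-L}\le C/A+Cs^{-1/40}
\]
of $1$. The same quantity bounds $\|(\omega+h)/a_i\|_{J_i}$. We fix $A$ and then $s_0$ so that it is at most $\eta_0$, and small enough for Lemma \ref{sig} to give $\xi_*^i\in Q(\eta_0)$. This proves \eqref{match}.

\medskip\emph{Step 3: Chaining.} Let $x_0=x$ and $x_i=\Phi_{I_i}(x_{i-1};\ep(\omega'+h))$. Let $U_i$ be the ball of radius $\delta$ about $x_i$. Note that $\delta\le r_i^{L+1}$. For $z\in U_{i-1}$ write
\[
G_i(\xi^i)=\Phi_{I_i}(z;\ep(\omega+h+k_\xi))=\Psi(F(\xi^i)).
\]
Here $\Psi$ is the flow over $I''$, which does not depend on $\xi$. The map $F$ is as in Lemma \ref{window}, with $r=\ep a_i=A\mu r_i$, started from the position $z'$ reached at time $J_i^-$.

All the drivers have norm at most $Cr_i$ on $I_i$. By \eqref{match}, (R2) and (R3), we get $|G_i(\xi^i_*)-x_i|\le Cr_i^{L+1}$. Hence $\Psi^{-1}(U_i)$ lies within distance $Cr_i^{L+1}$ of $F(\xi^i_*)$, and by \eqref{taylor} this is less than $c\sigma(\ep a_i)^{l_0}$. Lemma \ref{window}(ii) shows that $U_i\subset G_i(\xi_*^i+Q(\sigma))$, and that
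\begin{equation}\label{onestep}
|\{\xi^i\in\xi^i_*+Q(\sigma):G_i(\xi^i)\in S\}|\ge s^{-C}|S|/\Lambda(z',\ep a_i)\qquad(S\subset U_i).
\end{equation}

If $n=1$, we take $z=x$, and then $\Lambda(z',\ep a_1)\le s^C\Lambda(x,\ep)$ by \eqref{doubling} and \eqref{compare}. If $n>1$, then $\ep\ge s^{-2}$. So $|U_i|$ and $\Lambda(x,\ep)$ are at least $s^{-C}$, while $\Lambda(z',\ep a_i)\le C$. In both cases Fubini's theorem gives $U\subset G(\Xi_*)$, and \eqref{chain} with $\Xi$ replaced by $\Xi_*=\xi_*+Q(\sigma)^n$.

\medskip\emph{Step 4: The cost.} It remains to prove that $\cm{k_\xi}\le\ce$ on $\Xi_*$. Since $\mu\lambda^{-H}=\lambda^\kappa$, H\"older's inequality and \eqref{bsum} give
\begin{equation}\label{cost}
\sum_ia_i^2|J_i|^{-2H}=A^2\lambda^{2\kappa}\sum_i\big(|I_i|^{-H}b_i\big)^2\le C\lambda^{2\kappa}n^{1-2\kappa}s^2 .
\end{equation}
If $H\ge1/2$, then $n^{1-2\kappa}\le C\lambda^{-\kappa}(1+\ep s)^{2H-1}$ by \eqref{count}. As $\lambda^\kappa\le s^{-2\theta}$, Lemma \ref{sum}(i) concludes.

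Let $H<1/2$. Then \eqref{cost} is at most $Cs^{2-2\theta}$, but we must also control the long range term in Lemma \ref{sum}(ii). By the first level of \eqref{match}, $k_{\xi_*}$ and $\omega'-\omega$ have the same increment on each $I_i$. Thus, for $i\le j$,
\[
|k_{\xi_*}(J_j^+)-k_{\xi_*}(J_i^-)|\le2K(I_j^+-I_i^-)^\alpha\le C\lambda^{-\alpha}(J_j^+-J_i^-)^\alpha .
\]
We have $\lambda^{-1}\le Cs^{0.01}$, $|J_i|\ge s^{-5}$ and $H-\alpha\le0.01$. So the long range term is at most $Cs^{0.01}\,n\,s^{0.1}\le Cs^{1.6}$. Finally, for $\xi\in\Xi_*$, the triangle inequality and Lemma \ref{sum}(i) give $\cm{k_\xi-k_{\xi_*}}\le C\sigma ns\le Cs^{1/2}$, since $\sigma=s^{-2}$. Hence $\cm{k_\xi}\le Cs^{1-\theta}$.

\medskip\emph{Step 5: Case (E).} Here $\gamma=0$. Run Step 1 with $\lambda=\mu=1$ and $\bar r=r_0/A$, so that $J_i=I_i$ and $n\le Cs$. Choose $A$ so that $\|(\omega+h)/a_i\|_{I_i}\le\eta_0$, and take $\xi_*=0$.

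Solutions of Young equations are locally Lipschitz in the driver, so $|G_i(0)-x_i|\le C(\delta+\ep|I_i|^\alpha)\le C\ep|I_i|^\alpha$. Step 3 therefore applies with $\sigma$ replaced on $I_i$ by $\sigma_i=A'|I_i|^\alpha/b_i$, for a large constant $A'$. Note that $1/(2s)\le\sigma_i\le\eta_0$ by \eqref{bsum} and \eqref{noise}. For $\xi\in\prod_iQ(\sigma_i)$, Lemma \ref{sum}(i) and \eqref{count} give $\cm{k_\xi}^2\le C\sum|I_i|^{2\alpha-2H}\le Cs^{1.1}$.
\end{proof}

\section{Estimates for the density}\label{s:den}

In this section $\ep=t^H$, so that $X_t$ has the law of $\Phi(x;\ep B)$. We prove a lower and an upper estimate in terms of $\Lambda$, and then combine them.

\subsection{Step one: the lower estimate}

\begin{prop}\label{lower}
Let $h,s,\ce,\delta$ be as in Proposition \ref{correct}. If $|y-\Phi(x;\ep h)|<\delta$, then
\[
p(t,x,y)\ge\Lambda(x,\ep)^{-1}\exp\Big(-\tfrac12(\cm h+\ce)^2-3\cm h-Cs\,\ce\Big).
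\]
\end{prop}

\begin{proof}
The paths $k_\xi$ lie in a subspace of $\ch$ of dimension at most $mn+1$. Hence $\E\sup_{\xi\in\Xi}\langle k_\xi,B\rangle^2\le(mn+1)\ce^2$. By Chebyshev's inequality, there is an event of probability at least $1/2$ on which $B$ satisfies \eqref{holder}, $|\langle h,B\rangle|\le3\cm h$, and $\sup_\Xi|\langle k_\xi,B\rangle|\le Cs\,\ce$.

Apply \eqref{CM} with $k=h+k_\xi$ and integrate over $\Xi$, whose measure is at most $2^{mn}$. This gives
\[
2^{mn}\,\PP(X_t\in S)\ge\E\int_\Xi\mathbf 1_S\big(\Phi(x;\ep(B+h+k_\xi))\big)\,e^{-\langle h+k_\xi,B\rangle-\cm{h+k_\xi}^2/2}\,d\xi .
\]
Restrict the expectation to the above event, and use \eqref{chain} with $\omega=B$ and $\omega'=0$. Since $n\log s\le Cs\,\ce$, we obtain the stated bound for $\PP(X_t\in S)/|S|$, for all $S\subset U$ of positive measure. The density is continuous, so the pointwise bound follows.
\end{proof}

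\subsection{Step two: the upper estimate}
Let $\gamma$ be the path of Lemma \ref{model}, and let $\eta>0$ be small compared with $\eta_0$. By Lemma \ref{good} and inner regularity, there is a compact set $A$ with $\PP(B\in A)\ge1/2$ and the following properties. Each $\omega\in A$ has a lift compatible with translations, and satisfies \eqref{holder}. Moreover, for every $n\ge n_0$, at least $cn$ of the $n$ equal parts $J$ of $[0,1]$ satisfy $\|\omega^J-\gamma\|\le\eta$. We write $\fs=\fs_A$.

\begin{prop}\label{upper}
Let $S$ be a Borel set and $j_0\ge0$. Suppose that every $w\in A+\ch$ with $\Phi(x;\ep w)\in S$ satisfies $\fs(w)\ge j_0$. Then
\[
\PP(X_t\in S)\le C\,|S|\,\Lambda(x,\ep)^{-1}\exp\big(-j_0^2/2+Cj_0^q\big).
\]
\end{prop}

\begin{proof}
Fix an integer $j\ge0$. Cut $[0,1]$ into $n=\lceil C_1(1+j)^{1/\kappa}\rceil$ equal parts, with $C_1$ large. In particular $r=\ep n^{-H}\le r_0$.

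Suppose that $\fs(w)<j+1$, so that $w=\omega+h$ with $\omega\in A$ and $|h|_*\le C(1+j)$. Among the $cn$ parts with $\|\omega^J-\gamma\|\le\eta$, one has $[h^J]\le|h|_*(cn)^{-\kappa}\le\eta$. For this part, $\|w^J-\gamma\|\le C\eta$. It therefore suffices to estimate, for each $J$, the probability of
\[
E_{j,J}=\{w:\ \Phi(x;\ep w)\in S,\ \ j\le\fs(w)<j+1,\ \ \|w^J-\gamma\|\le C\eta\}.
\]

Let $k^\beta=|J|^H\phi_\beta((\cdot-J^-)/|J|)$, so that $\cm{k^\beta}\le C$. Put $k_\xi=\sum\xi_\beta k^\beta$ and $Z=\sum_\beta|\langle k^\beta,B\rangle|$. Averaging \eqref{CM} over $\xi\in Q(\eta)$ gives
\begin{equation}\label{slice}
\PP(B\in E_{j,J})\le C\,\E\big[e^Z\,|\{\xi\in Q(\eta):B+k_\xi\in E_{j,J}\}|\big].
\end{equation}
If the set of $\xi$ is not empty, then $|\fs(B)-j|\le C$ and $\|B^J-\gamma\|\le\eta_0$. In that case $\Phi(x;\ep(B+k_\xi))=\Psi(F(\xi))$. Here $\Psi$ is the flow of $\ep B$ over $[J^+,1]$, and $F$ is as in Lemma \ref{window}, with $w=B^J-\gamma$, started from the position $z'$ at time $J^-$.

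By (R5) and (R2), $|\Psi^{-1}(S)|\le e^{C(1+j)^q}|S|$. By \eqref{doubling} and \eqref{compare}, $\Lambda(z',r)\ge(2+j)^{-C}\Lambda(x,\ep)$. Lemma \ref{window}(i) now bounds \eqref{slice} by
\[
\frac{e^{C(1+j)^q}|S|}{\Lambda(x,\ep)}\ \E\big[e^Z;\ \fs(B)\ge j-C\big].
\]
We have $\|e^Z\|_{L^{j+2}}\le e^{C(j+2)}$. By H\"older's inequality and \eqref{borell}, the last expectation is at most $e^{-j^2/2+C(1+j)}$. Summing over $J$ and over $j\ge\lfloor j_0\rfloor$ proves the claim, since $1\le q<2$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Take $s=s_0+C(1+D)$, with $C$ as in Lemma \ref{embed}. Then $1+\ep s\le C(1+d_H(x,y))$. Hence $s\,\ce$, $\ce^2$ and $s^q$ are all bounded by the right side of \eqref{eq:main}.

Choose $h$ with $\Phi(x;\ep h)=y$ and $\cm h\le D+1$. Proposition \ref{lower} gives the lower half of \eqref{eq:main}, with $\Lambda(x,\ep)$ in place of the volume.

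For the upper half, let $S$ be a ball about $y$ of radius less than $\delta$. Suppose that $\Phi(x;\ep w)\in S$ and $\fs(w)\le D$. Write $w=\omega'+h$ with $\omega'\in A$ and $\cm h=\fs(w)$. Proposition \ref{correct} with $\omega=0$ gives $y=\Phi(x;\ep(h+k_\xi))$ with $\cm{k_\xi}\le\ce$. Hence $D\le\fs(w)+\ce$. So Proposition \ref{upper} applies with $j_0=(D-\ce)^+$, and $j_0^2\ge D^2-2D\ce$. Shrinking $S$ gives the upper half, again with $\Lambda(x,\ep)$.

It remains to show that
\begin{equation}\label{volume}
c\Lambda(x,\ep)\le|B_H(x,\ep)|\le C\Lambda(x,\ep).
\end{equation}
We have just proved that $p(t,x,\cdot)\ge c/\Lambda(x,\ep)$ on $B_H(x,\ep)$. As $p$ integrates to $1$, the second inequality follows. For small $c$, the ball contains $\{\Phi(x;c\ep\gamma_\xi):\xi\in Q(\eta_0)\}$. Lemma \ref{window}(i) and \eqref{doubling} then give the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subriem}]
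Let $w\in A+\ch$ and $u=\ep(1+\fs(w))$. We use \eqref{replace} on $[0,1]$ if $u$ is small, and on the intervals given by (R5) otherwise. Since $\varrho$ is a metric, this yields
\[
\varrho(x,\Phi(x;\ep w))\le C(u+u^q).
\]
As $\varrho$ is continuous, Proposition \ref{upper} applies to small balls about $y$ with $j_0=\big(c\,\ep^{-1}(\varrho\wedge\varrho^{1/q})-1\big)^+$. With \eqref{volume}, this gives the upper bound.

If $H\le1/2$, then $W^{1,2}$ embeds in $\ch$. So $d_H\le C\varrho$, and the lower bound follows from Theorem \ref{main}.

Let $H>1/2$ and $x\neq y$. Take a control of length at most $2\varrho$ joining $x$ to $y$, and cut it into $n=\lceil C\varrho\rceil$ pieces of equal length. By \eqref{replace}, each piece can be replaced by a path $r\gamma_\xi$ with $r\le C\varrho/n$, which we run in time $1/n$. The resulting control $k$ joins $x$ to $y$ and satisfies $|\dot k|\le C\varrho$. Lemma \ref{sum} gives $\cm k^2\le C\varrho^2(1+\varrho)^{2H-1}$. By Lemma \ref{embed} we may apply Proposition \ref{lower} with $h=k/\ep$ and $s=s_0+C\varrho/\ep$. Since $\ce\le Cs(1+\varrho)^{H-1/2}$, the lower bound follows.
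\end{proof}

\begin{proof}[Proof of Corollary \ref{tails}]
By (R5), $|y-x|\le C(1+d_H(x,y))^q$. So $D_R\to\infty$, and the balls $B_H(x,r)$ have polynomial volume growth. Integrating \eqref{eq:gauss} gives the upper estimate.

For the lower estimate, choose $h$ with $|\Phi(x;h)-x|>R$ and $\cm h\le D_R+1$. Proposition \ref{lower}, with $s=s_0+C(1+D_R)$, bounds the density on a ball of radius $s^{-L-1}$ about $\Phi(x;h)$. At least half of this ball lies in $\{y:|y-x|>R\}$.
\end{proof}

\section{Failure of the global lower bound for $H>1/2$}\label{s:cex}

We now prove Theorem \ref{counter}. Throughout this section $H>\alpha>1/2$, and all integrals are Young integrals.

In our equation a coordinate $b$ can advance cheaply only while a group of coordinates $\by$ stays near $0$. A straight control keeps $\by=0$. The noise, however, creates a positive error in $\by$, which no affordable control can cancel and which an instability then amplifies.

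\subsection{The vector fields}
Since $2(1-H)<1$, we can choose $n\ge2$, rationals $\tau_0>\dots>\tau_{n-1}>1$, and then a small rational $\delta>0$, such that with $\tau_n=1-\delta$,
\begin{equation}\label{exps}
\begin{gathered}
\tau_0>2+2\delta,\qquad(1-\alpha)(\tau_0+\delta)<1,\qquad\alpha(1-\delta)>\tfrac12+3\delta,\\
\tau_{j+1}>2(1-H)(\tau_j+\delta)+2\delta\qquad(0\le j<n).
\end{gathered}
\end{equation}
Define recursively
\[
m_0=\tau_0,\qquad k_j=\lceil(m_j+\tau_0+1)/\delta\rceil,\qquad m_{j+1}=2m_j+2(k_j+1)\tau_0 .
\]

The state is $(a,\by,f,g,b)$, where $a,f,g,b$ are real. The vector $\by$ has coordinates $y_\circ$, $y_{j,i}$ (for $0\le j<n$, $1\le i\le k_j$) and $z$. We write $u_j=y_{j,k_j}$.

Take $\lambda\in C_b^\infty(\R;[-1,1])$ alternately equal to $-1$ and $+1$ on intervals separated by gaps of length one, the intervals near $a$ having length comparable to $\log^2(2+|a|)$. Put
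\[
W=y_\circ\partial_{y_{0,1}}+\sum_{j=1}^{n-1}u_{j-1}^2\partial_{y_{j,1}}+\sum_{j=0}^{n-1}\sum_{i=2}^{k_j}y_{j,i-1}\partial_{y_{j,i}}+\big(\lambda(a)z+u_{n-1}^2\big)\partial_z .
\]
Let $\varphi$ and $\psi$ be smooth with values in $[0,1]$. We require $\varphi(\by)=0$ for $|\by|\le1$ and $\varphi(\by)=1$ for $|\by|\ge2$. We require $\psi$ to be supported in $[-1,1]$, with $\psi(0)=1$. The vector fields are
\begin{gather*}
V_1=\partial_a+\big(1-\varphi(\by/3)\big)W+\big(\varphi(4\by)+1-\cos f\big)\partial_g+\psi(g)\partial_b,\\
V_2=\partial_{y_\circ},\qquad V_3=\partial_f,\qquad V_4=\cos b\,\partial_b,\qquad V_5=\sin b\,\partial_b,
\end{gather*}
together with $\varphi(\by)\partial_\upsilon$ for each coordinate $\upsilon$ of $\by$.

These fields are $C_b^\infty$. To check uniform hypoellipticity, we express each coordinate field as a bounded combination of brackets of bounded length.
\begin{itemize}
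\item We get $\partial_f$ from $V_3$, and $\partial_b$ from $V_4$ and $V_5$.
\item We get $\partial_g$ from $[V_3,V_1]=\sin f\,\partial_g$ and $[V_3,[V_3,V_1]]=\cos f\,\partial_g$.
\item Where $|\by|\ge2$, the $\by$-directions are among the fields.
\item Where $|\by|<3$, we compute modulo $\partial_g$ and $\partial_b$, starting from $V_2=\partial_{y_\circ}$. Each coordinate field $\partial_\upsilon$ of $\by$ yields the next one as $[\partial_\upsilon,V_1]$, or as $\frac12[\partial_\upsilon,[\partial_\upsilon,V_1]]$ if $\upsilon$ is one of the $u_j$.
\item Finally $V_1$ gives $\partial_a$.
\end{itemize}

Let the driver be $w$ and the starting point be $0$. Then $a=w^1$. As long as $|\by|\le1$, the coordinate $y_\circ$ follows $w^2$, and the other coordinates of $\by$ follow $W\,da$. In particular $u_0$ is a $k_0$-fold integral of $y_\circ$ against $da$, and $u_j$ is a $k_j$-fold integral of $u_{j-1}^2$.

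\subsection{A positivity lemma}
Put $\NN_J(u)=\sup_J|u|+\|u\|_J$. This norm is submultiplicative. Young's inequality gives $\NN_J(\int_{J^-}^\cdot u\,da)\le C\|a\|_J\NN_J(u)$.

\begin{lem}\label{pos}
Suppose that on $J$ the real path $a$ differs from a linear function with increment $\ell>0$ by a path of $1/\alpha$-variation at most $\ell/2$. If $u=P(a)+\rho$, with $P$ a polynomial of degree at most $k$, then
\[
\int_Ju^2\,da\ge c_k\,\ell\,\NN_J(u)^2-C_k\,\ell\,\NN_J(\rho)^2 .
\]
\end{lem}

\begin{proof}
The integral $\int_JP(a)^2da$ is the ordinary integral of $P^2$ over an interval of length at least $\ell/2$. The range of $a$ lies in an interval of length $3\ell$ containing that one. By equivalence of norms on polynomials, the integral is at least $c_k\ell\,\NN_J(P(a))^2$. The other terms are at most $C\ell\big(\NN_J(P(a))\NN_J(\rho)+\NN_J(\rho)^2\big)$ in absolute value. We conclude by $2xy\le\eta x^2+y^2/\eta$ and $\NN_J(u)\le\NN_J(P(a))+\NN_J(\rho)$.
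\end{proof}

\subsection{The noise drives $\by$ away from the origin}
Fix $M\ge1$ and a small $\epsilon>0$. Constants in this subsection may depend on $M$ and $\epsilon$, and $o(\cdot)$ refers to $R\to\infty$. Put
\[
T_j=R^{-\tau_j},\qquad T=T_n=R^{\delta-1},\qquad\ell_j=RT_j .
\]
We let $R$ run through a sequence for which all the $T_j$ are powers of $2$. A dyadic interval of length $T_j$ is called a $j$-interval.

Fix a nonzero $\vartheta_0\in C_c^\infty(0,1)$ orthogonal to the affine functions, and a number $\eta>0$ that is small in terms of $\epsilon$. By Lemma \ref{good} and a union bound, for large $R$ there is a compact set $A_R$ of probability at least $1/2$ with the following properties. Each $\omega\in A_R$ satisfies \eqref{holder}. Moreover, in the middle half of every $1$-interval, a proportion at least $c$ of the $0$-intervals $J$ satisfy
\begin{equation}\label{shape}
\|\omega^J-\vartheta_0\be_2\|\le\eta .
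\end{equation}

Consider a driver $w=\omega+h$ with $\omega\in A_R$ and $\cm h\le MR$. Call an $n$-interval $I$ \emph{regular} if
\[
\nu_h(I)\le R^{1+2\delta}\qquad\text{and}\qquad|v|\le R/\epsilon,
\]
where $v=v_I$ is the mean of $\dot h$ on $I$. We write $w-v$ for the path $t\mapsto w_t-vt$. On a regular interval, \eqref{sob} and \eqref{exps} give $\|w-v\|_I=o(R^{-2\delta})$. By (R5) and (R2), the solution $X$ has $\|X\|_I\le CR^\delta$. Hence, for each $F\in C_b^1$,
\begin{equation}\label{ode}
\int_t^{t'}F(X_u)\,dw^i_u=v^i\int_t^{t'}F(X_u)\,du+o(1),\quad\text{uniformly in }[t,t']\subset I .
\end{equation}

\begin{lem}\label{escape}
Let $R$ be large, and let $I$ be regular with $v^1\ge\epsilon R$. Let $a_*$, with $|a_*|\ge R^{\delta/2}$, lie in a gap where $\lambda$ passes from $-1$ to $+1$. Put $\Delta=\log^{3/2}R$. If $a$ goes from $a_*-\Delta$ to $a_*+\Delta$ during $I'\subset I$, then $|\by|>1$ somewhere on $I'$.
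\end{lem}

\begin{proof}
Suppose that $|\by|\le1$ on $I'$.

\medskip\emph{Step 1: Nested intervals.} By \eqref{ode}, $I'$ contains an interval of length $c/R$ on which $|a-a_*|\le1$. By superadditivity we can choose in it an $(n-1)$-interval $I_{n-1}$, and then successively a $j$-interval $I_j$ in the middle half of $I_{j+1}$, such that
\[
\nu_h(I_j)\le CR^{2+2\delta}T_j\qquad(0\le j\le n),
\]
where $I_n=I$. We can also require that $I_0$ satisfy \eqref{shape}. Note that $\nu_h(I_0)=o(1)$.

Let $J\subset I_{j+1}$ with $|J|\ge T_jR^{-\delta}$. By \eqref{sob} and \eqref{exps}, both $\int_J|\dot h-v_{I_{j+1}}|$ and $K|J|^\alpha$ are $o(R|J|)$. Taking $J=I_j$ shows that $v_{I_j}=v+o(R)$ for all $j$. Consequently
\begin{equation}\label{linear}
\|w-v\|_J=o(R|J|)\qquad(J\subset I_{j+1},\ |J|\ge T_jR^{-\delta}).
\end{equation}

We shall prove by induction that
\begin{equation}\label{ind}
\NN_{I_j}(u_j)\ge c\,\ell_j^{k_j}R^{-m_j}\qquad(0\le j<n).
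\end{equation}

\emph{Step 2: The case $j=0$.} Parametrize $I_0$ by $u\in[0,1]$, and put $\bar v=v_{I_0}$. By \eqref{shape} and \eqref{sob},
\[
w-w_{I_0^-}=\bar vT_0u+T_0^H\big(\vartheta_0(u)\be_2+\rho_u\big),\qquad\|\rho\|\le\eta+o(1).
\]
So $\hat a=(a-a_{I_0^-})/(\bar v^1T_0)$ tends to $u$ in variation norm. Also $y_\circ$ equals an affine function of $a$ plus
\[
T_0^H\big(\vartheta_0(u)+\rho^2_u-(\bar v^2/\bar v^1)\rho^1_u\big),
\]
where superscripts denote components, and $|\bar v^2/\bar v^1|\le2\epsilon^{-2}$. The affine function integrates to zero against $\vartheta_0(\hat a)\,da$. For small $\eta$ we therefore get
\[
c\,\ell_0T_0^H\le\int_{I_0}\vartheta_0(\hat a)\,y_\circ\,da\le C\ell_0^{1-k_0}\NN_{I_0}(u_0),
\]
the second inequality by $k_0$ integrations by parts. This proves \eqref{ind} for $j=0$.

\medskip\emph{Step 3: Positivity at the next scale.} Assume \eqref{ind} for $j$, and let $I_j\subset I''\subset I_{j+1}\cap I'$. Let $\vartheta$ be smooth, with $\vartheta\ge c$ near $a(I_j)$, and $|\vartheta^{(i)}|\le C_i\ell_j^{-i}$ near $a(I'')$ for all $i\ge0$. We claim that
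\begin{equation}\label{next}
\int_{I''}\vartheta(a)^2u_j^2\,da\ge R^{-m_{j+1}} .
\end{equation}

Cut $I''$ into equal pieces $J$ of length between $T_jR^{-\delta}$ and $2T_jR^{-\delta}$. By \eqref{linear}, Lemma \ref{pos} applies on each piece with $\ell=v^1|J|$, which is comparable to $\ell_jR^{-\delta}$.

On $J$, the path $u_j$ is a polynomial in $a$ of degree less than $k_j$, plus a $k_j$-fold integral of a path of bounded norm. That integral has norm $O(\ell^{k_j})$. Likewise $\vartheta(a)$ differs from its Taylor polynomial of degree $k'$ by $O(R^{-\delta k'})$ in norm, and this is $O(\ell^{k_j})$ for a large fixed $k'$. So $\vartheta(a)u_j$ is a polynomial in $a$ of bounded degree, up to an error of norm $O(\ell^{k_j})$.

The interval $I_j$ meets at most $CR^\delta$ pieces. On one of them, therefore, $\NN_J(\vartheta(a)u_j)\ge c\,\ell_j^{k_j}R^{-m_j-\delta}$. Summing Lemma \ref{pos} over the at most $CR/\ell$ pieces, we find that the integral in \eqref{next} is at least
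\[
\ell_j^{2k_j}\big(cR^{-2m_j-\tau_0}-CR^{1-2\delta k_j}\big).
\]
By the choice of $k_j$ and $m_{j+1}$, this exceeds $R^{-m_{j+1}}$ for large $R$.

\medskip\emph{Step 4: The induction.} Let $1\le j<n$, and assume \eqref{ind} for $j-1$. By \eqref{linear} there is a bump function $\vartheta$ at scale $\ell_j$, equal to $1$ near $a(I_{j-1})$ and supported strictly between the values of $a$ at the ends of $I_j$. By \eqref{next} and $k_j$ integrations by parts,
\[
R^{-m_j}\le\int_{I_j}\vartheta(a)^2u_{j-1}^2\,da=(-1)^{k_j}\int_{I_j}(\vartheta^2)^{(k_j)}(a)\,u_j\,da\le C\ell_j^{1-k_j}\NN_{I_j}(u_j).
\]
As $\ell_j\le1$, this gives \eqref{ind} for $j$.

\medskip\emph{Step 5: Conclusion.} Apply \eqref{next} with $j=n-1$, $I''=I'$ and $\vartheta(a)^2=\exp(-\int_{a_*}^a\lambda)$. The two intervals of constancy of $\lambda$ next to $a_*$ have length at least $c\log^2R$. So $\vartheta(a)^2\le Ce^{-|a-a_*|}$ on $I'$, and $\vartheta$ has bounded derivatives there. Since $d(\vartheta(a)^2z)=\vartheta(a)^2u_{n-1}^2\,da$ and $|z|\le1$, we obtain $R^{-m_n}\le Ce^{-\Delta}$. This is false for large $R$.
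\end{proof}

\subsection{Proof of Theorem \ref{counter}}
We keep the driver $w=\omega+h$ of the previous subsection, and show that $b_1<R/2$.

\medskip\emph{Step 1: The coordinate $g$.} We claim that on every regular interval
\begin{equation}\label{gate}
(v^1)^+\int_I\psi(g_t)\,dt\le\epsilon RT .
\end{equation}
This is trivial if $v^1<\epsilon R$, so assume $v^1\ge\epsilon R$. Let $t<t'$ in $I$ satisfy $|g_t|,|g_{t'}|\le1$. By \eqref{ode}, $v^1\int_t^{t'}\varphi(4\by)\le3$.

Recall that $|a|\le CMR$. By \eqref{ode} and Lemma \ref{escape}, every subinterval of $I$ of length $C(\log^2R)/R$ on which $|a|\ge R^{\delta/2}$ contains a time at which $|\by|>1$. By \eqref{ode} again, it then contains an interval of length $c/R$ on which $\varphi(4\by)=1$. So $[t,t']$ contains only a bounded number of disjoint such subintervals.

The times at which $|a|<R^{\delta/2}$ lie in an interval of length $CR^{\delta/2-1}$. Hence $t'-t\le CR^{\delta/2-1}=o(T)$, and \eqref{gate} follows.

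\medskip\emph{Step 2: The coordinate $b$.} Let $I$ be regular. Every interval of length $2\pi$ contains an arc of length $\pi/2$ on which $v^4\cos b+v^5\sin b\le0$. By \eqref{ode}, each upward crossing of such an arc contributes at least $1$ to the left side of \eqref{gate}. So $b$ increases by at most $2\pi(1+\epsilon RT)$ over $I$.

From now on constants do not depend on $M$ or $\epsilon$. On an irregular interval $b$ increases by at most $C(1+\int_I|\dot h|)$, by (R5). We have $\nu_h([0,1])+\|\dot h\|_{L^2}^2\le CM^2R^2$. So the irregular intervals have total length at most $CM^2\epsilon^2+o(1)$. By the Cauchy--Schwarz inequality,
\[
b_1\le C/T+CM^2\epsilon R+o(R).
\]
Choosing $\epsilon$ small in terms of $M$, we get $b_1<R/2$ for large $R$. Borell's inequality \eqref{borell}, applied to $A_R$, now gives $\PP(b_1\ge R/2)\le e^{-M^2R^2/2}$ for large $R$. Since $M$ is arbitrary,
\begin{equation}\label{light}
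R^{-2}\log\PP(b_1\ge R/2)\longrightarrow-\infty .
\end{equation}

\emph{Step 3: The target points.} Let a control move from $0$ to $R\be_1$ during $[0,1/2]$, with a fixed smooth time profile. It steers the origin to the point with $a=b=R$ and $\by=0$, $f=g=0$. Continue it on $[1/2,1]$ by a path $r_0\gamma_\xi$ with $\xi\in Q(1)$.

By Lemma \ref{window}(ii), these controls reach every point $y$ of a ball $U_R$ of fixed radius about that point. Thus $d_H(0,y)\le CR$ on $U_R$. Also $d_H(0,y)\ge R/2$ there, because $a=w^1$. Since $b\ge R/2$ on $U_R$, some $y_R\in U_R$ satisfies $p(1,0,y_R)\le C\,\PP(b_1\ge R/2)$. Together with \eqref{light}, this proves the theorem. \qed

\end{document}
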